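# K-theoretic Lagrangians from arbitrary diagrams of hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goncharov and Kontsevich showed that a $\mathcal Q$-diagram of surfaces in a threefold, with alternating boundary, defines a cluster Lagrangian. For commutative coefficients, its clusters are $K_2$-Lagrangian modulo 2-torsion. We prove the $K_2$-Lagrangian property for every diagram of surfaces, on the whole moduli stack, in every microlocal rank, over every associative ring, and with no loss of torsion. In dimension $n$ the vanishing holds in $K_{n-1}$. We also extend the cluster equations to cellular $\mathcal Q$-diagrams of every dimension, and show that monodromy curves of Legendrian tori are tempered.

## 1. Introduction

### 1.1. Previous results

To a collection $H$ of cooriented surfaces in a threefold, Goncharov and Kontsevich [GK] attach a stack of sheaves, a symplectic boundary stack, and a restriction map. Their main theorem [GK, Theorem 1.19] assumes that $H$ is a $\mathcal Q$-diagram with alternating boundary. It says that the image of restriction is a *cluster Lagrangian*: it contains open pieces, the clusters, described by uniform equations in tori $\mathrm{Loc}_1(\Upsilon)$.

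From these equations they deduce the $K_2$-Lagrangian property [GK, Lemma 1.22, §2.1.2, Theorem 5.4], extending Dimofte–Gabella–Goncharov [DGG]. The argument applies on the clusters, in rank one, for commutative coefficients, and modulo 2-torsion. They defer an explicit non-commutative version.

For general $H$, the known statement concerns differential forms: restriction is a derived Lagrangian. This follows from the Calabi–Yau structures of Brav–Dyckerhoff [BD], Shende–Takeda [ST] and Kuo–Li [KL]; see [GK, Theorem 3.2] and, for related results, Christ–Lampetti [CL]. These structures live in Hochschild and cyclic homology and do not give identities in $K_2$.

### 1.2. Setting

Let $X$ be a compact $n$-manifold with a stable framing. Every oriented threefold has one. Let $i:Y\to X$ be its boundary and $j:X\setminus Y\to X$ its interior. Fix a closed set $\Lambda\subset S^*X$ and a finite Whitney stratification of $X$, both products in a collar of $Y$.

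For an associative ring $R$, let $\mathcal C_R$ be the sheaf of categories of constructible complexes of $R$-modules with perfect stalks and with microsupport at infinity in $\Lambda$ over the interior. Let $\mathcal M_R$ be its sheafified quotient by the constant sheaves. Put
$$\mathcal B_R=\mathcal M_R\times_{i_*i^*\mathcal M_R}i_*i^*\mathcal C_R,\qquad \partial:\mathcal C_R\to\mathcal B_R .$$
The stalk $\mathcal B_x$ is $\mathcal M_x$ for interior $x$, and is $\mathcal C_x$ for $x\in Y$.

A *diagram* is a compact immersed cooriented hypersurface $\iota:H\to X$, a product in the collar, whose Legendrian lift $\Lambda$ is embedded. We take a stratification adapted to its sheets and assume that its multiple points are nowhere dense in $H$. Both conditions hold for $\mathcal Q$-diagrams. For any $H$ they can be arranged by a small *admissible deformation*, that is, a deformation keeping the Legendrian embedded. For a diagram, Lemma 2.2 gives
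$$\mathcal B_R(X)=\mathrm{Loc}_R(H)\times_{\mathrm{Loc}_R(\partial H)}\mathcal C_R(Y),\qquad \partial F=(\mu F,F|_Y), \tag{1}$$
where $\mu$ is microlocalization. These are the boundary category and restriction functor of [GK, §1.3.5], with no restriction on ranks or degrees. The framing untwists the twisted sheaves used there.

### 1.3. Results

**Theorem A.** *For every $n$, $\Lambda$ and $R$ there is a map of spectra*
$$W:K(\mathcal B_R(X))\to K(R)[1-n],$$
*natural in $R$, with a canonical null-homotopy of $W\circ\partial$. So every boundary object $b$ has a class $W(b)\in K_{n-1}(R)$, and*
$$W(\partial F)=0\quad\text{for all }F\in\mathcal C_R(X).$$
*For diagrams, $W(b)$ is invariant under admissible deformations.*

The next two theorems identify $W$. The first says that $d\log W$ is the symplectic form at every point of the boundary stack.

**Theorem B.** *Let $\mathbf k$ be a field. The category $\mathcal B_{\mathbf k}(X)$ has a trace $\mathrm{Tr}:\mathrm{Ext}^{n-1}(b,b)\to\mathbf k$ with the following properties.*

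1. *The pairing $\mathrm{Tr}(\alpha\beta)$ on $\mathrm{Ext}^*(b,b)$ is perfect. If $b=\partial F$, the image of $\mathrm{Ext}^*(F,F)$ is its own orthogonal.*
2. *Let $n=3$ and $\operatorname{char}\mathbf k\ne2$. Let $A$ be a commutative $\mathbf k$-algebra and $b\in\mathcal B_A(X)$. Let $v,w$ be tangent vectors at a $\mathbf k$-point of $\operatorname{Spec}A$, with Kodaira–Spencer classes $\kappa_v,\kappa_w$. Then, with a universal sign,*
$$d\log W(b)(v,w)=\pm\mathrm{Tr}(\kappa_v\kappa_w).$$

Part 1 is the known duality [ST, KL], which we must verify for our trace. Part 2 and Theorem A say that **every diagram in an oriented threefold defines a $K_2$-Lagrangian**.

Now let $n=3$ and suppose that $T=\partial H$ is *alternating*. This means that $T$ has normal crossings and the domains of $Y\setminus T$ carry labels $1,0,-1$ that increase by one across each strand in the direction of its coorientation. Domains labelled $0$ are *mixed* and the others are *coloured*. A component of $Y$ without strands is mixed. Joining the coloured domains by a twisted band at each crossing gives the spectral surface $\Sigma_T$. As in [GK], put $\Upsilon=\Sigma_T\cup_{\partial H}H$.

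Let $L$ be a local system with fibre $R^r$ on a closed connected oriented surface. Let $A_t,B_t\in GL_r(R)$ be its holonomies along standard generators, so that $\prod_t[A_t,B_t]=1$. Lift $\mathrm{diag}(A_t,A_t^{-1},1)$ and $\mathrm{diag}(B_t,1,B_t^{-1})$ to elements $\tilde A_t,\tilde B_t$ of the Steinberg group, and put
$$c(L)=\prod_t[\tilde A_t,\tilde B_t]\in K_2(R).$$
For a disconnected surface, sum over the components. If $R$ is commutative and $r=1$, then $c(L)=\sum_t\{A_t,B_t\}$ by [Mi, §8]. This is the cluster $K_2$-class.

**Theorem C.** *Let $H$ be any diagram in a threefold with alternating boundary. There is an object $b_0\in\mathcal B_{\mathbb Z}(X)$ such that $L\mapsto b_0\otimes L$ identifies local systems on $\Upsilon$ with fibre $R^r$ with the boundary objects that vanish on mixed domains and have microlocal stalks $R^r$. There are $\gamma\in H_1(\Upsilon;\mathbb Z)$ and $\epsilon=\pm1$, independent of $R,r,L$, such that*
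$$\pm W(b_0\otimes L)=c(L)+\{-1,\ \epsilon^r\,\mathrm{hol}_\gamma L\}. \tag{2}$$
*Here $\mathrm{hol}_\gamma L\in K_1(R)$, and the bracket is the product $K_1(\mathbb Z)\otimes K_1(R)\to K_2(R)$. In particular, the right side vanishes whenever $b_0\otimes L$ extends to $X$.*

For $r=1$ these objects form the cluster torus of [GK]. So Theorems A and C contain their $K_2$ statement, make it integral, and give an explicit non-commutative version.

Theorem A says more even for $\mathcal Q$-diagrams over a field, because the clusters do not exhaust the Lagrangian. If $\Upsilon$ is connected, points of its cluster torus have only scalar endomorphisms. But the Lagrangian of configurations of flags in [GK, §5.4.2] contains decomposable points, such as the one where all flags coincide.

**Cluster equations in any dimension.** A *$\mathcal Q$-diagram* [GK, Definition 1.1] has two kinds of points. At ordinary points, $d\le n-1$ sheets meet transversally. At a *vertex* there are $n+1$ sheets $\{h_a=0\}$, cooriented by $dh_a$, where $\sum h_a=0$ and any $n$ of the $h_a$ are coordinates.

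Its strata are the components of the loci with a fixed number of sheets. They form a poset $P$ under closure. Call the diagram *cellular* if:

- the strata are contractible, and distinct local strata at a point lie in distinct strata;
- the poset $P_{<\sigma}$ is non-empty if $\dim\sigma\ge1$, connected if $\dim\sigma\ge2$, and simply connected if $\dim\sigma\ge3$.

This holds for the basic one-vertex diagram in a ball, and whenever the strata form a regular cell decomposition of a closed manifold.

The *level* of a stratum is the number of $h_a$ that are negative on it near one of its vertices. It does not depend on the vertex (§7). For $n=3$, the chambers of level 2 are the mixed domains. Write $I(\sigma)$ for the set of sheets containing $\sigma$, and $\mu_J=\bigoplus_{a\in J}\mu_a$. On an edge $e$ leaving a vertex $q$, exactly one $h_a$ is negative. Call its index $a(q,e)$.

**Theorem D.** *Let $H$ be a cellular $\mathcal Q$-diagram, let $2\le k\le n-1$, and let $\mu$ be a local system of finitely generated projective $R$-modules on $H$. Consider sheaves $F\in\mathcal C_R(X)$ vanishing on the chambers of level $k$, with an isomorphism $\mu F\cong\mu$. The space of these is discrete. It is the set of families of submodules $N_q\subset\mu_{I(q)}$, indexed by the vertices, such that*
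$$\mu_{I(q)}=N_q\oplus\mu_J\quad\text{for all }J\subset I(q),\ |J|=k, \tag{3}$$
*and, for each edge $e$ joining vertices $q,q'$, under parallel transport along $e$,*
$$(N_q+\mu_{a(q,e)})\cap\mu_{I(e)}=(N_{q'}+\mu_{a(q',e)})\cap\mu_{I(e)}. \tag{4}$$

Vanishing of a perfect complex is an open condition, so these equations describe open charts. In [GK], $\mathcal Q$-diagrams are defined in all dimensions but such charts are described only for $n\le3$. We make no claim that the charts are dense. Section 6 applies the results to Legendrian surfaces with cusps and swallowtails.

**Sources of ideas.** Theorem A is suggested by Beilinson's characteristic cycle with coefficients in $K(R)$ [Be], although we use a different construction. Sheafifying an additive invariant is the method of [ST]. Quiver descriptions like Lemma 2.2 are familiar from [Na, STWZ]. The relation between Grassmannians and hypersimplices behind Theorem D goes back to [GM].

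**Conventions.** Categories are small stable idempotent-complete $\infty$-categories, and functors are derived. Our spaces have finite dimension, so equivalences of sheaves are detected on stalks. The microsupport of an $R$-sheaf is that of the underlying sheaf of abelian groups.

We use the following properties of connective $K$-theory and of Hochschild homology $HH$ over $\mathbf k$ [Wa, BGT]. Both commute with filtered colimits, take semiorthogonal decompositions to direct sums, and turn biexact functors into pairings. The Dennis trace $K\to HH$ is natural.

## 2. Local structure

**Lemma 2.1.** *Let $x$ be an interior point. Then $\mathcal C_x$ has a semiorthogonal decomposition into the constant sheaves, which form $\mathrm{Perf}(R)$, and the category $\{F:F_x=0\}\simeq\mathcal M_x$.*

*If $R$ is $\mathbb Z$ or a field, put $F^\vee=\mathcal Hom(F,R_X)$. On the interior, composition through $R_X$ gives a fibre sequence*
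$$F^\vee\otimes G\to\mathcal Hom_{\mathcal C}(F,G)\to\mathcal Hom_{\mathcal M}(F,G). \tag{5}$$

*Proof.* For perfect $V$ we have $\mathrm{Hom}_{\mathcal C_x}(V_X,F)=\mathrm{Hom}_R(V,F_x)$. So $V\mapsto V_X$ is fully faithful with right adjoint $F\mapsto F_x$. This is the first claim.

It follows that $\mathrm{Hom}_{\mathcal M_x}(F,G)=\mathrm{Hom}_{\mathcal C_x}(F,\mathrm{cone}((G_x)_X\to G))$. The fibre of the second map of (5) at $x$ is therefore $\mathrm{Hom}_{\mathcal C_x}(F,(G_x)_X)=(F^\vee)_x\otimes G_x$. ∎

**Lemma 2.2.** *Let $H$ be a diagram with sheets $H_a=\{h_a=0\}$, $1\le a\le d$, through $x$. Then $\mathcal C_x$ is the category of tuples of maps $(\mu_a\to V)_{1\le a\le d}$ of perfect complexes. The tuple corresponds to the sheaf*
$$F=\mathrm{cone}\Big(\bigoplus_a(\mu_a)_{\{h_a<0\}}\to V_X\Big). \tag{6}$$
*Moreover $\mathcal M\simeq\iota_*\mathrm{Loc}_H$, and (1) holds.*

*Proof.* By the collar we may assume that $x$ is interior. Put $Z_a=\{h_a\ge0\}$ and $\mu_aF=(\Gamma_{Z_a}F)|_{H_a}$.

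The conormal rays at $x$ are distinct. By [KS, Proposition 6.6.1], $F$ is therefore isomorphic to a constant sheaf on $H_a$ microlocally near $dh_a(x)$. So $\mu_aF$ is locally constant, and it vanishes at $x$ exactly when $dh_a(x)\notin SS(F)$. Its stalks are perfect, since at a generic point of $H_a$ it is the fibre of a map between two stalks of $F$.

In $\mathcal C_x$ we have $\mathrm{Hom}(R_X,F)=F_x$ and $\mathrm{Hom}(R_{Z_a},F)=(\mu_aF)_x$. Hence
$$\mathrm{Hom}(R_X,R_X)=\mathrm{Hom}(R_X,R_{Z_a})=\mathrm{Hom}(R_{Z_a},R_{Z_a})=R,$$
and the other mapping complexes between these objects vanish. Functor (6) sends the projective generators of the star quiver to $R_X$ and the $R_{Z_a}$. So it is fully faithful, with right adjoint $F\mapsto((\mu_aF)_x\to F_x)$.

If this adjoint kills $F$, then $F$ is locally constant near $x$ with zero stalk, so its germ is zero. Thus (6) is an equivalence. The quotient by constant sheaves retains just the $\mu_a$, so $\mu:\mathcal M\to\iota_*\mathrm{Loc}_H$ is an equivalence on stalks. The collar identifies $i^*\mathcal C$ with the sheaf of categories of the diagram $T\subset Y$. This gives (1). ∎

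By (6), the stalk of $F$ at a nearby point where $J=\{a:h_a<0\}$ is
$$\mathrm{cone}(\mu_J\to V). \tag{7}$$

## 3. Construction of $W$ and proof of Theorem A

Let $\mathsf E$ be $K$, or $HH$ when $R$ is a $\mathbf k$-algebra. For a sheaf of categories $\mathcal D$, let $\mathsf E[\mathcal D]$ be the sheafification of $U\mapsto\mathsf E(\mathcal D(U))$. Its stalks are $\mathsf E(\mathcal D_x)$.

The composite $\mathrm{Perf}(R)\to\mathcal C\to\mathcal M$ is zero. This gives a map from the constant sheaf $\mathsf E(R)$ to the fibre of $\mathsf E[\mathcal C]\to\mathsf E[\mathcal M]$. By Lemma 2.1 and additivity, it is an equivalence on the interior. Along $Y$, the functor $\mathcal C\to\mathcal B$ is an equivalence on stalks. We obtain a fibre sequence
$$j_!\mathsf E(R)\to\mathsf E[\mathcal C]\to\mathsf E[\mathcal B]\xrightarrow{\ \delta\ }j_!\mathsf E(R)[1]. \tag{8}$$

Now $\Gamma(X,j_!\mathsf E(R))$ is the spectrum of pointed maps from $X/Y$ to $\mathsf E(R)$. The stable framing gives a fundamental class $[X]\in\pi_n^s(X/Y)$. Define $W^{\mathsf E}$ as the composite
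$$\mathsf E(\mathcal B(X))\to\Gamma(X,\mathsf E[\mathcal B])\xrightarrow{\ \delta\ }\Gamma(X,j_!\mathsf E(R))[1]\xrightarrow{[X]}\mathsf E(R)[1-n],$$
and put $W=W^K$. Sequence (8) supplies the null-homotopy of $W\circ\partial$. Everything is natural in $R$.

The construction of $\delta$ uses only that stalks are perfect and $Y$ is closed. So it applies to the trace of an admissible deformation in $X\times[0,1]$, and it commutes with restriction to slices. The equivalence between the categories (1) at the two ends is given by extending an object over the cylinder and restricting; the extension over $Y\times[0,1]$ is [GKS, Proposition 3.12]. The two classes $\delta[b]$ are thus restrictions of one class in $K(R)^1(X\times[0,1],Y\times[0,1])$, so they agree. This proves Theorem A. ∎

We record two compatibilities.

**(N)** The Dennis trace carries $W^K$ to $W^{HH}$.

**(P)** Let $\mathcal D$ be a stable category of $R$–$R'$-bimodules that are perfect over $R'$. Tensor product gives pairings
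$$\mathsf E[\mathcal B_R]\wedge\mathsf E(\mathcal D)\to\mathsf E[\mathcal B_{R'}],\qquad \mathsf E(R)\wedge\mathsf E(\mathcal D)\to\mathsf E(R'),$$
and $\delta$ and $W^{\mathsf E}$ commute with them.

To see (P), note that $F\otimes_RN$ is built from shifts of $F$ by colimits, so it satisfies the microsupport condition. Tensor product preserves constant sheaves. It therefore acts on the whole diagram $\mathrm{Perf}(R)\to\mathcal C\to\mathcal B$ from which (8) was built.

## 4. Proof of Theorem B

For $b\in\mathcal B_{\mathbf k}(X)$, put $\mathcal E=\mathcal End(b)$ and let $\tau$ be the composite
$$\mathcal E\to HH[\mathcal B]\xrightarrow{\ \delta\ }j_!\mathbf k[1].$$
Define $\mathrm{Tr}$ by integrating $\tau$ over $X$. Equivalently, $\mathrm{Tr}(\alpha)=W^{HH}[\alpha]$.

### Part 1

Put $D=\mathcal Hom(-,j_!\mathbf k)$. This is Verdier duality on $X$, shifted by $-n$. We claim that $\tau(\alpha\beta)$ induces an equivalence $\mathcal E\simeq D\mathcal E[1]$.

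The claim is local, so assume $b=\partial F$. Put $\mathcal A=\mathcal End(F)$ and $\mathcal I=\mathrm{fib}(\mathcal A\to\mathcal E)$. By (5), $\mathcal I=j_!(F^\vee\otimes F)$. The maps $\mathcal A\to HH[\mathcal C]$ and $\mathcal E\to HH[\mathcal B]$ induce a map on fibres, $\tau_0:\mathcal I\to j_!\mathbf k$.

This map is evaluation. Indeed, consider the two maps
$$\mathcal Hom(F,\mathbf k_X)\otimes\mathcal Hom(\mathbf k_X,F)\to HH[\mathcal C],\qquad u\otimes s\mapsto[su],\ [us],$$
with the usual Koszul sign. They are homotopic by the cyclicity homotopy, which is natural in the category. Their source becomes zero in $\mathcal M$, so their lifts to the fibre in (8) are also homotopic. The first lift is $\tau_0$. The second is evaluation into $\mathcal End(\mathbf k_X)=\mathbf k$.

The pairing on $\mathcal E$ has a given null-homotopy on $\mathcal A\otimes\mathcal A$. It therefore induces a map of fibre sequences
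$$\begin{array}{ccccc}\mathcal I&\to&\mathcal A&\to&\mathcal E\\ \downarrow&&\downarrow&&\downarrow\\ D\mathcal A&\to&D\mathcal I&\to&D\mathcal E[1].\end{array}$$
Up to sign, the first two vertical maps come from multiplication followed by $\tau_0$. This is the pairing $(u\otimes s,a)\mapsto u(as)$. By biduality for constructible sheaves and the product structure in the collar,
$$D\mathcal I=j_*\mathcal Hom(F^\vee\otimes F,\mathbf k)=j_*\mathcal Hom(F,F^{\vee\vee})=\mathcal A .$$
So the first two vertical maps are equivalences, and hence so is the third.

Verdier duality now gives the perfect pairing on $\mathrm{Ext}^*(b,b)$. If $b=\partial F$ globally, the diagram shows that the connecting map
$$H^p(X,\mathcal E)\to H^{p+1}(X,\mathcal I)\cong H^{n-1-p}(X,\mathcal A)^*$$
is, up to sign, the transpose of restriction. Exactness says that the image of restriction is its own orthogonal.

### Part 2

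Here $d\log$ is the Dennis trace $K_2(A)\to HH_2(A)$ followed by $a_0[a_1|a_2]\mapsto\frac12a_0\,da_1\wedge da_2$. It sends a symbol $\{y,z\}$ to $\pm\, d\log y\wedge d\log z$.

Regard $\mathbf k$ as an $A$-module through the given point $a\mapsto\bar a$. A tangent vector $v$ is a derivation $A\to\mathbf k$. It defines $e_v\in\mathrm{Ext}^1_A(\mathbf k,\mathbf k)$, and $\kappa_v=\mathrm{id}_b\otimes e_v$. Put $e=e_ve_w$.

Let $\xi=\sum a_0[a_1|a_2]$ be the Dennis trace of $W(b)$. By (N), $\xi=W^{HH}[\mathrm{id}_b]$. Apply (P) with $\mathcal D$ the category of $A$-complexes that are perfect over $\mathbf k$. This gives
$$\mathrm{Tr}(\kappa_v\kappa_w)=W^{HH}[\mathrm{id}_b\otimes e]=\xi\cdot[e],$$
where the dot is the pairing $HH_2(A)\otimes HH_{-2}(\mathcal D)\to\mathbf k$.

To compute it, take a free resolution $N\to\mathbf k$ over $A$, and put $\mathfrak E=\mathrm{End}_{\mathbf k}(N)\simeq\mathbf k$. Represent $e$ by an $A$-linear cocycle in $\mathfrak E$. The shuffle product gives $\xi\cdot[e]=\sum a_0e[a_1|a_2]\in HH_0(\mathfrak E)=\mathbf k$. This is the image of $\xi$ under
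$$HH_2(A)\to HH_2(A,\mathfrak E)\xrightarrow{\ e\ }HH_0(A,\mathfrak E)\xrightarrow{\ \sim\ }HH_0(\mathfrak E).$$
Since $HH_*(A,\mathfrak E)=\mathrm{Tor}^A_*(\mathbf k,\mathbf k)$, the middle map is the usual pairing of $\mathrm{Tor}_2$ with $\mathrm{Ext}^2$. In the bar complex, $e$ is the cocycle $\pm v(a_1)w(a_2)$. Hence
$$\mathrm{Tr}(\kappa_v\kappa_w)=\pm\sum\bar a_0\,v(a_1)\,w(a_2).$$
The left side is antisymmetric in $v,w$ by graded cyclicity. Antisymmetrizing the right side gives $\pm\, d\log W(b)(v,w)$. ∎

## 5. The class on cluster tori

### 5.1. Spectral data

A *spectral datum* consists of an object $b_0\in\mathcal B_{\mathbb Z}(X)$, a finite CW complex $\Theta$, a continuous map $f:\Theta\to X$ with finite fibres, and an isomorphism of sheaves of rings $f_*\mathbb Z\cong\mathcal End(b_0)$. In particular, $\mathcal End(b_0)$ is concentrated in degree zero.

The action on $b_0$ gives functors
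$$\mathrm{Perf}(H^0(f^{-1}U;\mathbb Z))\otimes\mathrm{Perf}(R)\to\mathcal B_{\mathbb Z}(U)\otimes\mathrm{Perf}(R)\to\mathcal B_R(U).$$
The source sheafifies to $f_*\mathrm{Loc}_R$, since both have stalks $\mathrm{Perf}(R)^{f^{-1}(x)}$. We write $L\mapsto b_0\otimes L$ for the resulting functor. A local system $L$ on $\Theta$ has a class $[L]\in K(R)^0(\Theta)$.

**Proposition 5.1.** *There is a class $o\in K(\mathbb Z)_{n-1}(\Theta)$ such that $W(b_0\otimes L)=\langle[L],o\rangle$ for all $R$ and $L$.*

*Suppose that over a small interior ball $U$ the Legendrian is the lift of a single smooth sheet $H_U$, and that $\mu b_0\cong\mathbb Z[m]$ there. Then the image of $o$ in $H_{n-1}(\Theta;\mathbb Z)$ has local degree $\pm(-1)^m$ on $f^{-1}U\cong H_U$. The sign is universal when $H_U$ is oriented by its coorientation.*

*Proof.* Checking stalks gives $K[f_*\mathrm{Loc}_R]=f_*K(R)$. Composing with $\delta$ and $[X]$ gives a map
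$$\theta_R:K(R)^\Theta\to K(R)[1-n],\qquad\theta_R[L]=W(b_0\otimes L).$$
Restrict $\theta_{\mathbb Z}$ along the unit $\mathbb S^\Theta\to K(\mathbb Z)^\Theta$, where $\mathbb S$ is the sphere spectrum. By Spanier–Whitehead duality, the result is a class $o\in K(\mathbb Z)_{n-1}(\Theta)$.

Since $\Theta$ is finite, $K(R)^\Theta=\mathbb S^\Theta\wedge K(R)$. By (P) with $\mathcal D=\mathrm{Perf}(R)$, the map $\theta_R$ is $o\wedge\mathrm{id}$ followed by multiplication. This is the first claim.

The local degree is computed by
$$\Gamma_c(H_U,\mathbb S)\to\mathbb S^\Theta\xrightarrow{\ o\ }K(\mathbb Z)[1-n]\to\mathbb Z[1-n].$$
Over $U$, sequence (8) is split on stalks, so it maps to the exact sequence of its $\pi_0$-sheaves. By Lemma 2.2 this is
$$0\to\mathbb Z_U\to\mathbb Z_{U^+}\oplus\mathbb Z_{U^-}\to\mathbb Z_{H_U}\to0 .$$
Here $U^\pm$ are the two relatively closed halves of $U$. The middle term records the Euler characteristics on the two sides, and the last map takes their difference. Half-spaces have no compactly supported cohomology, so the connecting map $H_c^{n-1}(H_U)\to H_c^n(U)$ is an isomorphism. The class of $\mu b_0$ contributes the factor $(-1)^m$. ∎

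**Lemma 5.2.** *Let $\Theta$ be a closed oriented surface and let $o\in K(\mathbb Z)_2(\Theta)$ lift its fundamental class. There are $\gamma$ and $\epsilon$ such that, for all $R$ and all $L$ with fibre $R^r$,*
$$\langle[L],o\rangle=\pm c(L)+\{-1,\epsilon^r\mathrm{hol}_\gamma L\},$$
*with a universal sign.*

*Proof.* We may assume that $\Theta$ is connected. Its standard 1-skeleton is $\Gamma'\vee\Gamma''$, where $\Gamma'$ is the wedge of the $A$-loops and $\Gamma''$ that of the $B$-loops. Let $p':\Theta\to\Gamma'$ and $p'':\Theta\to\Gamma''$ be retractions that collapse the other loops.

For a connected graph, $K(\mathbb Z)_2(\Gamma)=(H_1(\Gamma)\otimes K_1(\mathbb Z))\oplus K_2(\mathbb Z)$. So we can write $o=o_1+o_2$, where $o_1$ comes from the 1-skeleton and $p'_*o_2=p''_*o_2=0$. The groups $K_1(\mathbb Z)$ and $K_2(\mathbb Z)$ have order two, with generators $-1$ and $\{-1,-1\}$ [Mi]. Hence $\langle[L],o_1\rangle=\{-1,\epsilon^r\mathrm{hol}_\gamma L\}$ for some fixed $\gamma,\epsilon$.

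Let $L'$ have holonomies $(A_t^{-1},1)$, and let $L''$ have holonomies $(1,B_t^{-1})$. They are pulled back along $p'$ and $p''$, so they pair to zero with $o_2$. So do trivial local systems. Thus
$$\langle[L],o_2\rangle=\langle[L\oplus L'\oplus L'']-[R^{3r}],o_2\rangle .$$

By Whitehead's lemma, $L\oplus L'\oplus L''$ has holonomy in the elementary group $EL(R)$. The class on the right is therefore given by a map $\Theta\to BEL(R)^+$. The target is simply connected, so this map factors through the collapse $\Theta\to S^2$. That collapse sends $o_2$ to the generator of the reduced group $\widetilde{K(\mathbb Z)}_2(S^2)=\mathbb Z$.

The pairing is consequently the image of $[\Theta]$ in $H_2(EL(R))=\pi_2BEL(R)^+=K_2(R)$. The Steinberg group is the universal central extension of $EL(R)$. By Hopf's formula this image is $\pm c(L)$. ∎

### 5.2. Proof of Theorem C

Let $Z\subset Y$ be the closure of the coloured domains. Put $\Theta=Z\cup_{\partial H}H$, with its natural map $f$ to $X$. Collapsing the bands is a homotopy equivalence $\Sigma_T\to Z$, and it induces a homotopy equivalence $\Upsilon\to\Theta$.

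**Local form.** Consider a sheaf on $Y$ that vanishes on mixed domains and has microlocal stalks $R^r$. By (7) its germs are as follows.

- Between domains labelled $1$ and $0$, we have $\mu\xrightarrow{\sim}V$.
- Between domains labelled $0$ and $-1$, we have $V=0$.
- At a crossing, we have $\mu_1\xrightarrow{\sim}V\xleftarrow{\sim}\mu_2$.

Inside the coloured domains, the stalks are therefore $R^r$ or $R^r[1]$. At each point of $Z$ the germ is unique up to isomorphism, and its derived endomorphism algebra is $\mathrm{Mat}_r(R)$.

So the boundary objects in Theorem C are all locally isomorphic, with endomorphism sheaf $f_*\mathrm{Mat}_r(R)$. Suppose one such object $b_0$ exists for $R=\mathbb Z$ and $r=1$. Then it is a spectral datum. The objects in the theorem are the twists of $b_0\otimes R^r$ by $f_*GL_r(R)$-torsors. Since $f$ is finite, these are exactly the objects $b_0\otimes L$.

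**Existence of $b_0$.** By the local form, such a sheaf on $Y$ amounts to local systems on the coloured domains with one isomorphism at each crossing, as in [GK2, STWZ]. Take the trivial rank one $\mathbb Z$-local systems.

At a crossing, the stalk in the negative quadrant is $\ker(\mu_1\oplus\mu_2\to V)[1]$, which is generated by $(1,-1)$. Identify this generator with the chosen generator on the negative domain. The crossing then contributes a sign to the microlocal monodromy along exactly one of its two branches. So the product of the monodromies of all strands in a component of $\Upsilon$ is $(-1)^\nu$, where $\nu$ is the number of crossings in that component.

The number $\nu$ is even. Indeed, after a generic perturbation of $H$ relative to its boundary, the crossings are the endpoints of the double arcs. Both ends of an arc belong to the same component of $\Upsilon$.

On a compact connected surface, a $\{\pm1\}$-local system can have any boundary monodromies with product $1$. We may twist our sheaf by such a system on $\Sigma_T$, and choose such a system on $H$. Consider the graph whose vertices are the components of $\Sigma_T$ and of $H$, and whose edges are the strands. Matching the monodromies asks for a mod 2 one-chain on this graph with a prescribed boundary. That boundary has sum $\nu\equiv0$ on each component, so a solution exists. By (1), this gives $b_0$.

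**The formula.** Every component of $\Upsilon$ contains a component of $H$. By Proposition 5.1, the class $o$ has the same local degree $\pm1$ at all generic points of $H$. Thus $\pm o$ lifts the fundamental class of $\Upsilon$, oriented compatibly with $H$. Lemma 5.2 gives (2), and the last assertion follows from Theorem A. ∎

## 6. Legendrian surfaces

Let $X$ be a closed oriented threefold. Let $\Lambda\subset S^*X$ be a closed connected oriented Legendrian surface with generic front $\iota:\Lambda\to X$. Cusps and swallowtails are allowed. This includes generic closed oriented Legendrian surfaces in $J^1\mathbb R^2\subset S^*S^3$.

To define microlocal monodromy one needs a reference object. Fix $b_0\in\mathcal M_{\mathbb Z}(X)$ that is locally represented by sheaves simple along $\Lambda$. See [Gu, Part 10] for the existence of such objects when the Maslov class vanishes.

**Corollary E.** *Let $F$ be a sheaf over a field $\mathbb F$, microsupported on $\Lambda$ and simple along it. Up to shift, $\partial F\cong b_0\otimes L$ for a rank one local system $L$ on $\Lambda$. Its holonomies satisfy*
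$$\sum_t\{A_t,B_t\}=\{-1,\epsilon\,\mathrm{hol}_\gamma L\}\quad\text{in }K_2(\mathbb F),$$
*with $\gamma,\epsilon$ independent of $F$ and $\mathbb F$.*

*Suppose that $\Lambda$ is a torus, that $\mathbb F$ is a finite extension of the function field of an irreducible curve $\Phi(A,B)=0$ in $(\mathbb C^\times)^2$, and that the holonomies are $A,B$. Then $\Phi$ is tempered: every non-zero root of every edge polynomial of its Newton polygon is a root of unity.*

*Proof.* Take coefficients in $\mathbb Z$ or $\mathbb F$, and let $G,G'$ be germs at $x$ with $G'_x=0$. Sato's triangle [KS, §§4.3–4.4] and Lemma 2.1 give
$$\mathrm{Hom}_{\mathcal M_x}(G,G')=\bigoplus_{p\in\iota^{-1}(x)}\mu hom(G,G')_p .$$
By [KS, Theorem 6.1.2], the functor $\mathcal M_x\to\prod_pD^b(X;p)$ is therefore fully faithful on homotopy categories.

In $D^b(X;p)$ a simple sheaf has only scalar derived endomorphisms, and over a field any two simple sheaves are isomorphic up to shift [KS, §7.5]. Thus $\mathcal End(b_0)=\iota_*\mathbb Z$, so $(b_0,\Lambda,\iota)$ is a spectral datum. The shift relating $\partial F$ to $b_0\otimes\mathbb F$ is locally constant on $\Lambda$, hence constant. After this shift the two objects differ by an $\iota_*\mathbb F^\times$-torsor, which is $L$. The identity now follows from Theorem A, Proposition 5.1 and Lemma 5.2.

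For a torus we get $2\{A,B\}=0$. We conclude as in [CCGLS]. At each place $v$ of $\mathbb F/\mathbb C$, the tame symbol shows that the residue of $A^{v(B)}B^{-v(A)}$ is $\pm1$. By the Newton–Puiseux theorem, each non-zero root of an edge polynomial is the residue of a primitive monomial of valuation zero at a place where $(v(A),v(B))\ne0$. A non-zero power of that root is therefore $\pm1$. ∎

## 7. Proof of Theorem D

**Levels.** For strata $\sigma'<\sigma$, let $\nu(\sigma',\sigma)$ count the sheets through $\sigma'$ that have $\sigma$ on their negative side. This number is additive along chains. Give vertices level $0$. Inductively, the function $\sigma'\mapsto\mathrm{lev}(\sigma')+\nu(\sigma',\sigma)$ takes equal values on comparable elements of $P_{<\sigma}$. So it is constant when $\dim\sigma\ge2$.

Near a vertex, a stratum of dimension $m\ge1$ has $m+1$ non-zero functions $h_a$. Both signs occur, because $\sum h_a=0$. Edges therefore have level $1$ at either end, so levels are well defined, and $1\le\mathrm{lev}(\sigma)\le m$.

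Put $\rho(\sigma)=k-\mathrm{lev}(\sigma)$. We have $|I(\sigma)|=n-m$ for $m\ge1$, and $|I(q)|=n+1$ at a vertex. The assumption $2\le k\le n-1$ then gives
$$0\le\rho(\sigma)\le|I(\sigma)|\qquad\text{if }\dim\sigma\le2. \tag{9}$$

**Pure sheaves.** Let $F$ be defined on an open set, with $\mu F\cong\mu$. Call it *pure* if its stalk on each $\sigma$ is concentrated in degree $0$ when $\rho(\sigma)\ge0$, and in degree $-1$ when $\rho(\sigma)\le0$. Pure sheaves vanish on chambers of level $k$.

Suppose $\dim\sigma\le2$. By (7) and (9), vanishing on the adjacent chambers of level $k$ says exactly that
$$\mu_J\to V\ \text{ is an isomorphism for all }J\subset I(\sigma),\ |J|=\rho(\sigma). \tag{10}$$
Then $\mu_J\to V$ is injective for smaller $J$ and surjective for larger $J$, so the germ is pure. Every stratum has a vertex in its closure. Hence a global sheaf with microlocalization $\mu$ vanishes on the chambers of level $k$ if and only if it is pure.

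Let $\mathcal G$ be the sheaf of spaces of pure sheaves with an identification $\mu F\cong\mu$. It is constructible by Lemma 2.2. Its stalk $\mathcal G_\sigma$ is a union of components of the space of maps $\mu_{I(\sigma)}\to V$, with $V$ varying and concentrated either in degree $0$ or in degree $-1$.

For such $V$, the space $\mathrm{Map}(V,V)$ is discrete and $\mathrm{Map}(\mu_{I(\sigma)},V)$ is 1-truncated. So the automorphism spaces in $\mathcal G_\sigma$ are discrete, and $\mathcal G_\sigma$ is an ordinary groupoid.

If $\dim\sigma\le2$, then (10) makes $V$ a quotient of $\mu_{I(\sigma)}$. In this case $\mathcal G_\sigma$ is a set, namely the set of possible kernels. At a vertex it is the set of $N_q$ satisfying (3). By (7), passing to an edge $e$ replaces $V$ by $V/\mu_{a(q,e)}$. So the map $\mathcal G_q\to\mathcal G_e$ sends $N_q$ to the left side of (4).

**Gluing.** The strata and the local strata are contractible, and distinct local strata lie in distinct strata. So the exit-path category is the poset $P$. By [Lu, Theorem A.9.3], $\mathcal G(X)=\lim_P\mathcal G_\sigma$.

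Add the strata in order of increasing dimension. The space of extensions of a given section over a new stratum $\sigma$ is a homotopy fibre of
$$\mathcal G_\sigma\to\mathrm{Map}(|P_{<\sigma}|,\mathcal G_\sigma).$$
For an edge with two vertices this imposes (4). For an edge with one vertex it imposes nothing. If $\dim\sigma=2$, the map is an equivalence, because $\mathcal G_\sigma$ is a set and $|P_{<\sigma}|$ is connected. If $\dim\sigma\ge3$, it is an equivalence because $\mathcal G_\sigma$ is a groupoid and $|P_{<\sigma}|$ is simply connected. So (3) and (4) are the only conditions. ∎

**The equations in coordinates.** If the $\mu_a$ are trivialized of rank $r$, then $N_q$ is the graph of a $k\times(n+1-k)$ matrix of $r\times r$ blocks. Condition (3) says that all its square block submatrices are invertible. For $n=3$ and $k=2$, a change of trivializations brings this matrix to
$$\begin{pmatrix}1&1\\1&z\end{pmatrix},\qquad z,\ 1-z\in GL_r(R).$$
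Setting $X_3=z$, $X_2=z^{-1}-1$ and $X_1=(z-1)^{-1}$ identifies this locus with the one given by $X_1X_2X_3=-1$ and $X_2X_3+X_3=1$. These are the equations of the basic Lagrangian of [GK, Theorem 2.1].
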